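# A direct proof of Prokhorova's spectral flow formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prokhorova proved that the spectral flow of a twisted loop of first order self-adjoint elliptic local boundary problems on a compact surface is the Chern number of a bundle over $\partial M\times S^1$. We give a short proof in full generality. Green's formula shows that definite boundary conditions have no spectral flow. A $2\times2$ rotation then moves the problem to a collar, where it deforms to one that Fourier series diagonalize. We also deduce Prokhorova's universality theorem.

## 1. The theorem

The definitions are those of [P2]. We include the linear algebra that justifies them.

Let $M$ be a compact oriented Riemannian surface with nonempty boundary and outward unit conormal $n$. Let $E\to M$ be a Hermitian vector bundle. The fibre product $\langle\cdot,\cdot\rangle$ and the $L^2$ product $(\cdot,\cdot)$ are linear in the first argument.

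Let $A$ be a first order, formally self-adjoint, elliptic differential operator on $E$ with smooth coefficients. We normalize its symbol by $[A,f]=i\sigma(df)$, so that Green's formula reads as in [P2]:
$$
(Au,v)-(u,Av)=\int_{\partial M}\omega(u,v),\qquad \omega(u,v)=\langle i\sigma(n)u,v\rangle,\qquad u,v\in H^1(E). \tag{1}
$$

**The splitting of $E$.** Let $(\xi,\eta)$ be a positive basis of a cotangent plane. By ellipticity, $Q=\sigma(\xi)^{-1}\sigma(\eta)$ has no real eigenvalues. Let $E^+$ and $E^-$ be the sums of its generalized eigenspaces for the upper and lower half-planes. Another positive basis replaces $Q$ by $(a+bQ)^{-1}(c+dQ)$ with real $a,b,c,d$ and $ad-bc>0$. So $E^\pm$ are well-defined smooth subbundles. They need not be orthogonal. Write $u=u^++u^-$ and set $Ju=u^+-u^-$.

Since $\sigma(\xi)Q=Q^*\sigma(\xi)$, the group $e^{isQ}$ preserves the nondegenerate form $\langle\sigma(\xi)\,\cdot,\cdot\rangle$. On $E^\pm$ this group tends to zero as $s\to\pm\infty$. Hence the form vanishes on each of $E^+$ and $E^-$, and pairs them perfectly. In particular,
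$$
J^*\sigma(\xi)+\sigma(\xi)J=0\quad\text{for every }\xi. \tag{2}
$$

**Boundary conditions.** A *boundary condition* is a smooth subbundle $L\subset E|_{\partial M}$ with $\sigma(n)L=L^\perp$ and $L\cap E^\pm=0$. Such an $L$ is the graph of an isomorphism $E^-\to E^+$. Thus
$$
L=\{u:\ \omega(u^+,w)=\langle Tu^-,w\rangle\ \text{ for all }w\in E^-\} \tag{3}
$$
for a unique automorphism $T$ of $E^-|_{\partial M}$. For $u,v$ in the space (3) we have $\omega(u,v)=\langle Tu^-,v^-\rangle-\langle u^-,Tv^-\rangle$. So boundary conditions correspond exactly to Hermitian automorphisms $T$.

We call $L$ *positive* if $T>0$, that is, if $\omega(u^+,u^-)>0$ for all nonzero $u\in L$. *Negative* is defined likewise. Let $F\subset E^-|_{\partial M}$ be the negative spectral subbundle of $T$. Let $A_L$ be the operator $A$ on the domain $\{u\in H^1(E):u|_{\partial M}\in L\}$.

**Loops.** Families of symbols, subbundles and bundle maps are smooth in the space variables and depend continuously on parameters in the $C^1$ topology. Zeroth order terms need only be continuous in the $C^0$ topology. The constructions above use only pointwise smooth operations (spectral projections and inverses), so they preserve this regularity.

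Let $g$ be a smooth unitary automorphism of $E$. A *$g$-loop* is a family $\gamma=(A_t,L_t)$, $t\in[0,1]$, with $A_1=gA_0g^{-1}$ and $L_1=gL_0$. Gluing $u$ at $t=0$ to $gu$ at $t=1$ turns $E$ into a smooth bundle $\mathcal E$ over $M\times S^1$. Since $F_1=gF_0$, the bundles $F_t$ form a subbundle $\mathcal F$ of $\mathcal E|_{\partial M\times S^1}$. Orient $\partial M$ by the rule "outward normal first", and give $\partial M\times S^1$ the product orientation.

**Theorem A** (Prokhorova [P2]). *For every $g$-loop $\gamma$, the spectral flow of $t\mapsto (A_t)_{L_t}$ is*
$$
\operatorname{sf}\gamma=c_1(\mathcal F)[\partial M\times S^1].
$$

## 2. Earlier proofs, and what is new

Prokhorova [P1] treated Dirac operators on planar domains, up to a constant which she computed for the annulus. Katsnelson and Nazaikinskii [KN] identified the spectral flow of Dirac type families with an index on $M\times S^1$. They determined the constant by localizing that index. Gorokhovsky and Lesch [GL] used heat kernels to treat linear paths between gauge equivalent Dirac operators in even dimensions.

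Theorem A was proved in [P2], in five stages:

1. a deformation retraction of all elliptic problems on $M$ into the odd Dirac problems;
2. vanishing for definite Dirac problems, by unique continuation;
3. a $K$-theoretic classification of additive invariants, giving the formula up to a factor $\lambda_M$;
4. a deformation of transmission conditions, showing that $\lambda_M$ does not depend on $M$;
5. the computation for the annulus, imported from [P1].

Later work is more general. The paper [P3] allows arbitrary compact parameter spaces. Ivanov [I1] proves an index theorem in all dimensions by reduction to the Atiyah–Patodi–Singer theorem for families. In [I2] he treats Dirac-like problems analytically, using boundary triplets and the Calderón projector.

**What is new here is the proof.** Lemma 1 proves vanishing directly for arbitrary elliptic symbols, which removes stages 1 and 2. Lemma 2 localizes the given loop itself, so no unknown factor arises and stages 3 and 4 disappear. Stage 5 becomes the diagonalization of a $2\times2$ matrix. No index theorem, heat kernel, boundary triplet or $K$-theory is used, and no result of the papers above is assumed.

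Several ideas are borrowed. Adding the grading to an odd operator to make it invertible appears in [GL], and Lemma 1 adapts this to the non-orthogonal involution $J$. The rotation in Lemma 2 is the one used by Bunke [Bu] for the relative index theorem. Reduction to annuli appears, by other methods, in [KN] and [P2]. The linear deformation of $Q$ to $\pm i$ is one ingredient of the retraction in [P2]. Section 6 condenses an argument of [P2].

## 3. Standard facts

We use three standard facts. The first two are needed even to state Theorem A.

**(F1) Elliptic theory** ([H, Ch. XX], [BB]). The operator $A_L$ is self-adjoint with compact resolvent. Here transversality of $L$ to $E^\pm$ is the Shapiro–Lopatinskii condition, and $\sigma(n)L=L^\perp$ says that $L$ is its own adjoint condition.

The resolvent is norm continuous in any parameter $z$. To see this, let $p_z$ be the orthogonal projection onto $L_z^\perp$. For $z$ near $z_0$ we have $\ker(p_{z_0}p_z)=L_z$. The operator
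$$
S_z:H^1(E)\to L^2(E)\oplus H^{1/2}(L_{z_0}^\perp),\qquad S_zu=\big((A_z+i)u,\ p_{z_0}p_z\,u|_{\partial M}\big),
$$
is norm continuous in $z$, because the $C^1$ norm controls multiplication on $H^{1/2}$. It is bijective at $z_0$, by self-adjointness and surjectivity of the trace. Hence the resolvent $f\mapsto S_z^{-1}(f,0)$ is norm continuous near $z_0$.

**(F2) Spectral flow** [BLP]. Consider a norm-resolvent continuous path of self-adjoint operators with compact resolvent. Its spectral flow is the net number of eigenvalues crossing zero upwards. It depends only on the spectra with multiplicities, is additive under direct sums and concatenation, and vanishes on invertible paths. It is invariant under homotopies with fixed ends.

It is therefore invariant under homotopies through paths with unitarily equivalent ends, since the contributions of the two moving ends cancel. In particular, suppose $X_1=gX_0g^{-1}$ with $g$ unitary. If $V_t$ is bounded, self-adjoint and norm continuous, with $V_1=gV_0g^{-1}$, then the homotopy $X_t+sV_t$ gives
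$$
\operatorname{sf}(X_t+V_t)=\operatorname{sf}(X_t). \tag{4}
$$

**(F3) Bundles on a torus.** Complex vector bundles on an oriented two-dimensional torus are classified by rank and degree (first Chern number).

In coordinates $(y,t)\in\mathbb R/2\pi\mathbb Z\times[0,1]$, let $\mathcal L_k$ be the line bundle obtained by gluing $z$ at $t=0$ to $e^{-iky}z$ at $t=1$. It carries the connection $d+ikt\,dy$, whose Chern form is $\frac{k}{2\pi}dy\wedge dt$. So $\deg\mathcal L_k=k$, and every bundle on the torus is a sum of bundles $\mathcal L_k$.

Isomorphisms between bundles such as $\mathcal L_k$ and $\mathcal F$ can be given the regularity required in Section 1. Approximate a continuous isomorphism uniformly by a smooth map of the ambient smooth bundles, and project orthogonally onto the target.

## 4. Three lemmas

**Lemma 1 (vanishing).** *Suppose that all $L_t$ are positive, or that all are negative. Then $\gamma$ is homotopic through $g$-loops to a loop of invertible operators. In particular, $\operatorname{sf}\gamma=0$.*

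*Proof.* By (2), $K_t=J_t^*A_t+A_tJ_t$ has order zero. Its norm is bounded uniformly in $t$. We drop $t$ from the notation.

Let $u\in\operatorname{dom}A_L$. On the boundary,
$$
\omega(u,Ju)=\omega(u^-,u^+)-\omega(u^+,u^-)=-2\langle Tu^-,u^-\rangle .
$$
Apply (1) with $v=Ju$ and substitute $AJ=K-J^*A$. This gives
$$
2\operatorname{Re}(Au,Ju)+2\int_{\partial M}\langle Tu^-,u^-\rangle=(u,Ku).
$$
Choose a real number $m$ with the same sign as $T$ and with $2|m|>\sup_t\|K_t\|$. If $Au=m(J+J^*)u$, then, since $J^2=1$, the identity becomes
$$
2m\big(\|Ju\|^2+\|u\|^2\big)+2\int_{\partial M}\langle Tu^-,u^-\rangle=(u,Ku).
$$
The left side has modulus at least $2|m|\,\|u\|^2$, so $u=0$. The required homotopy is $\big(A_t-sm(J_t+J_t^*),\,L_t\big)$, $s\in[0,1]$. ∎

**Lemma 2 (localization).** *Let $C$ be a closed collar of $\partial M$, with inner boundary $\Sigma$. Let $N_t$ be positive boundary conditions for $A_t|_C$ along $\Sigma$, with $N_1=gN_0$. Then $\gamma$ has the same spectral flow as the loop $A_t|_C$ with conditions $L_t$ on $\partial M$ and $N_t$ on $\Sigma$.*

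*Proof.* Let $P_t$ be the condition $T=1$ on $\partial M$. On $L^2(M,E)\oplus L^2(C,E)$ consider
$$
X_t=(A_t)_{L_t}\oplus(A_t|_C)_{P_t,N_t},\qquad X'_t=(A_t)_{P_t}\oplus(A_t|_C)_{L_t,N_t}.
$$
By Lemma 1, the two summands involving $P_t$ have zero spectral flow. So it suffices to show that $\operatorname{sf}X=\operatorname{sf}X'$.

Choose a smooth real function $\theta$ on $M$, supported in $C\setminus\Sigma$ and equal to $\pi/2$ near $\partial M$. Put
$$
U(u,v)=(u\cos\theta-v\sin\theta,\ \ u\sin\theta+v\cos\theta).
$$
Here $v\sin\theta$ is extended by zero, and the second component is restricted to $C$. The operator $U$ is unitary, and $U^{\pm1}$ preserve $H^1\oplus H^1$. It is the identity near $\Sigma$, and it is $(u,v)\mapsto(-v,u)$ near $\partial M$. Hence it maps $\operatorname{dom}X_t$ onto $\operatorname{dom}X'_t$. By the Leibniz rule,
$$
U^{-1}X'_tU=X_t+\begin{pmatrix}0&-i\sigma_t(d\theta)\\ i\sigma_t(d\theta)&0\end{pmatrix}.
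$$
Now apply (4) with the unitary $g\oplus g$. ∎

For the last lemma, let $Z=[-\delta,0]\times\mathbb R/2\pi\mathbb Z$, with oriented coordinates $(x,y)$ and metric $dx^2+dy^2$. For $c\in\mathbb R$, define an operator on functions $(a,b):Z\to\mathbb C^2$ by
$$
D_c=\begin{pmatrix}0&-\partial_x-B\\ \partial_x-B&0\end{pmatrix},\qquad B=-i\partial_y+c.
$$
Its symbol satisfies
$$
i\sigma(dx)=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \sigma(dx)^{-1}\sigma(dy)=\begin{pmatrix}i&0\\0&-i\end{pmatrix}. \tag{5}
$$
So $E^+=\{b=0\}$ and $E^-=\{a=0\}$. Condition (3) reads $a=Tb$ at $x=0$, and $a=-Tb$ at $x=-\delta$. For $k\in\mathbb Z$ we have $D_k=e^{-iky}D_0e^{iky}$.

**Lemma 3 (the model).** *Let $k\in\mathbb Z$ and $\varepsilon=\pm1$. Impose $T=\varepsilon$ at $x=0$ and $T=1$ at $x=-\delta$. Then the spectral flow of $t\mapsto D_{kt}$ is $0$ if $\varepsilon=1$, and is $k$ if $\varepsilon=-1$.*

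*Proof.* The case $\varepsilon=1$ follows from Lemma 1. Let $\varepsilon=-1$, and put $p=(a-b)/\sqrt2$ and $q=(a+b)/\sqrt2$. The problem becomes
$$
D_c(p,q)=(Bp-\partial_xq,\ \partial_xp-Bq),\qquad q=0\ \text{ at both ends}.
$$
For $\ell\in\mathbb Z$ and $\mu\in\{\pi/\delta,2\pi/\delta,\dots\}$, the functions
$$
(e^{i\ell y},0),\qquad (e^{i\ell y}\cos\mu x,\,0),\qquad(0,\,e^{i\ell y}\sin\mu x)
$$
lie in the domain and form an orthogonal basis of $L^2$. The first is an eigenfunction with eigenvalue $\ell+c$. On the span of the other two, $D_c$ has the matrix
$$
\begin{pmatrix}\ell+c&-\mu\\-\mu&-(\ell+c)\end{pmatrix},
$$
whose eigenvalues $\pm\sqrt{(\ell+c)^2+\mu^2}$ have modulus at least $\pi/\delta$. So only the eigenvalues $\ell+kt$ can cross zero, and their net number of upward crossings is $k$. ∎

## 5. Proof of Theorem A

Near each boundary circle $Y$, choose oriented coordinates $x\le0$, $y\in\mathbb R/2\pi\mathbb Z$, with $Y=\{x=0\}$. If the area form is $\rho\,dx\wedge dy$, replace $x$ by $\int_0^x\rho\,dx$, so that it becomes $dx\wedge dy$. Changing the metric while keeping the area form leaves $A_L$ and $F$ unchanged, since it only multiplies $n$ and $T$ by a positive function. We may therefore assume that the metric is $dx^2+dy^2$ near $Y$.

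**Step 1: a frame along $Y$.** Apply (F3) to the negative and positive spectral bundles of $T$ over $Y\times S^1$. We obtain integers $k_j$ and a frame $e_1,\dots,e_r$ of $E_t^-|_Y$, with each $e_j$ in one of these two bundles, such that
$$
e_j(y,1)=e^{ik_jy}\,g\,e_j(y,0). \tag{6}
$$
The Gram–Schmidt process for $\langle|T_t|\,\cdot,\cdot\rangle$ in each bundle preserves (6). So we may assume that $\langle T_te_j,e_l\rangle=\varepsilon_j\delta_{jl}$ with $\varepsilon_j=\pm1$. By construction,
$$
c_1(\mathcal F)[Y\times S^1]=\sum_{\varepsilon_j=-1}k_j. \tag{7}
$$
Let $f_1,\dots,f_r$ be the frame of $E_t^+|_Y$ with $\omega_t(f_j,e_l)=\delta_{jl}$. It also satisfies (6). Define $\Phi_t:(\mathbb C^2)^r\to E|_Y$ and $G$ by
$$
\Phi_t\big((a_j,b_j)_j\big)=\sum_j(a_jf_j+b_je_j),\qquad G=\bigoplus_je^{-ik_jy}.
$$
Then $\Phi_1G=g\Phi_0$.

Extend $\Phi_t$ to a map $\tilde\Phi_t$ near $Y$ by parallel transport along the $x$-lines, for a fixed connection. Then set $\Phi_t=\tilde\Phi_t+t\,(g\tilde\Phi_0G^{-1}-\tilde\Phi_1)$. The correction vanishes on $Y$, and now $\Phi_1G=g\Phi_0$ holds near $Y$.

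**Step 2: a straight line to the model.** On the trivial bundle $(\mathbb C^2)^r$ near $Y$, put
$$
A^s_t=(1-s)\,\Phi_t^*A_t\Phi_t+s\bigoplus_jD_{k_jt},\qquad s\in[0,1].
$$
These operators are formally self-adjoint, and $A^s_1=GA^s_0G^{-1}$.

The operator $A^0_t$ has symbol $\Phi_t^*\sigma_t\Phi_t$. So its form $\omega$ is the pullback of $\omega_t$, and its endomorphism $Q$, for the basis $(dx,dy)$, is $\Phi_t^{-1}Q_t\Phi_t$. By the choice of frames and (5), along $Y$ the operators $A_t^0$ and $A^1_t$ have the same $\sigma(dx)$ and the same $E^\pm$. Hence along $Y$ the endomorphism $Q$ of $A^s_t$ preserves $E^\pm$, and on $E^\pm$ it equals
$$
(1-s)\,\Phi_t^{-1}Q_t\Phi_t\pm si .
$$
Its eigenvalues stay in the open upper and lower half-planes respectively. Thus every $A^s_t$ is elliptic along $Y$, with $\omega$ and $E^\pm$ independent of $s$. By (3),
$$
\Phi_t^{-1}L_t=\{a_j=\varepsilon_jb_j\text{ for all }j\}, \tag{8}
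$$
and this is a boundary condition on $Y$ for every $s$.

By compactness there is $\delta>0$ such that all $\Phi_t$ are invertible and all $A^s_t$ are elliptic on $Z=\{-\delta\le x\le0\}$. Impose (8) at $x=0$, and the condition $T=1$ for $A^s_t$ at $x=-\delta$. This defines a homotopy of $G$-loops $\gamma^s$ on $Z$. The loop $\gamma^1$ is a direct sum of models, so Lemma 3 and (7) give
$$
\operatorname{sf}\gamma^0=\operatorname{sf}\gamma^1=c_1(\mathcal F)[Y\times S^1]. \tag{9}
$$

**Step 3: back to $M$.** Let $N_t$ be the image under $\Phi_t$ of the inner boundary condition of $\gamma^0$. It satisfies $N_1=gN_0$. It is positive for $A_t|_Z$, because $\Phi_t$ respects $\omega$ and $E^\pm$. Let $\gamma_Z$ be the loop $A_t|_Z$ with conditions $L_t$ and $N_t$.

Put $\Phi_{t,s}=\Phi_t(\Phi_t^*\Phi_t)^{-s/2}$. Since $g$ and $G$ are unitary, $\Phi_{1,s}G=g\Phi_{0,s}$. So the operators $\Phi_{t,s}^*A_t\Phi_{t,s}$, with conditions $\Phi_{t,s}^{-1}L_t$ and $\Phi_{t,s}^{-1}N_t$, form a homotopy of $G$-loops. At $s=0$ this is $\gamma^0$. At $s=1$ it is unitarily equivalent to $\gamma_Z$ for each $t$, because $\Phi_{t,1}$ is unitary. Hence $\operatorname{sf}\gamma_Z=\operatorname{sf}\gamma^0$.

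Choose the cylinders $Z$ for the different boundary circles to be disjoint. Lemma 2 and (9) give
$$
\operatorname{sf}\gamma=\sum_Z\operatorname{sf}\gamma_Z=\sum_Yc_1(\mathcal F)[Y\times S^1]=c_1(\mathcal F)[\partial M\times S^1].\qquad∎
$$

## 6. Universality

The second theorem of [P2] now follows as well. The argument is Prokhorova's, with Lemma 1 replacing the deformation retraction and (F3) replacing $K$-theory.

**Theorem B** [P2]. *Let $M$ be connected and let $\Lambda$ be a commutative monoid. Suppose that $I(\gamma,g)\in\Lambda$ is given for all $g$-loops on all trivial bundles $M\times\mathbb C^{2r}$. The following are equivalent.*

1. *$I$ is invariant under homotopies with $g$ fixed, is additive under direct sums, and vanishes on loops of invertible operators.*
2. *$I(\gamma,g)=\operatorname{sf}(\gamma)\cdot\lambda$ for some invertible $\lambda\in\Lambda$.*

*Proof.* Condition 2 implies condition 1 by (F2). Assume condition 1. By Lemma 1, $I$ vanishes on positive loops and on negative loops. It also vanishes on constant loops, since we can subtract a real number outside the spectrum.

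*$I$ depends only on the isomorphism class of $\mathcal F$.* Deforming $T$ linearly to $T|T|^{-1}$, we may assume that $T=1-2p_F$, where $p_F$ is the orthogonal projection onto $F$. Let $\gamma^+$ denote $\gamma$ with $T$ replaced by $1$. Suppose that $h:\mathcal F(\gamma_1)\to\mathcal F(\gamma_2)$ is an isomorphism. The subbundles
$$
\{(u\cos s,\ hu\sin s):u\in\mathcal F(\gamma_1)\},\qquad 0\le s\le\pi/2,
$$
define a homotopy from $\gamma_1\oplus\gamma_2^+$ to $\gamma_1^+\oplus\gamma_2$. So $I$ takes the same value on $\gamma_1$ and $\gamma_2$.

*Every bundle occurs.* Choose a positive global frame $(v_1,v_2)$ of $TM$. Let $D=v_1+iv_2$, acting on functions, with formal adjoint $D^*$. The operator
$$
\mathsf A=\begin{pmatrix}0&D^*\\ D&0\end{pmatrix}
$$
is elliptic, and its bundle $E^-$ is the second summand. Any bundle $V$ over $\partial M\times S^1$, possibly of different ranks on different components, embeds smoothly in a trivial bundle of some rank $r$. The loop $\mathsf A^{\oplus r}$ with $T=1-2p_V$ and $g=1$ has $\mathcal F=V$.

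Thus $I=\varphi(\mathcal F)$ for an additive function $\varphi$ on isomorphism classes of bundles. If $V$ is trivial on each component, the loop can be chosen constant, so $\varphi(V)=0$.

Let $Y_1,Y_2,\dots$ be the boundary circles. Let $\lambda_j$ be the value of $\varphi$ on the bundle equal to $\mathcal L_1$ over $Y_j\times S^1$ and to zero elsewhere. It is invertible, because $\mathcal L_1\oplus\mathcal L_{-1}$ is trivial. By (F3),
$$
\varphi(V)=\sum_j\deg\big(V|_{Y_j\times S^1}\big)\,\lambda_j .
$$

*All $\lambda_j$ are equal.* Join $Y_j$ to another circle $Y_l$ by a band. Let $g:M\to U(1)$ be smooth, equal to $1$ off the band, and wind once across it. The $g$-loop $(1-t)\mathsf A+t\,g\mathsf Ag^{-1}$ with $T=-1$ is negative, so $I$ vanishes on it. Its bundle $\mathcal F$ has degree $\pm1$ over $Y_j$, degree $\mp1$ over $Y_l$, and degree $0$ elsewhere. Hence $\lambda_j=\lambda_l$.

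Writing $\lambda$ for the common value, we get $I=c_1(\mathcal F)[\partial M\times S^1]\cdot\lambda$. By Theorem A this is $\operatorname{sf}(\gamma)\cdot\lambda$. ∎
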